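\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,array}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newtheorem*{note}{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Hq}{\mathbb H}
\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}\newcommand{\kk}{\mathfrak k}
\newcommand{\bb}{\mathfrak b}\newcommand{\cc}{\mathfrak c}
\newcommand{\Or}{\mathbf O}\newcommand{\SO}{\mathbf{SO}}\newcommand{\Un}{\mathbf U}
\newcommand{\SU}{\mathbf{SU}}\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\HH}{\widehat H}\newcommand{\ph}{\varphi}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\tr}{tr}
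\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Img}{Im}\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\ge}{\geqslant}\renewcommand{\le}{\leqslant}

\begin{document}
\title{On the orbit spaces of compact linear groups\\ with simple factors of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
We study when the orbit space of a compact linear group is a manifold. The group need not be connected, semisimple or irreducible. If the orbit space is a manifold, or only a rational homology manifold, then all simple factors of rank at least $20$ lie in a normal subgroup that is a direct product of groups from ten explicit series. An equivariant polynomial map identifies the quotient by this subgroup with a vector space. This reduces the general problem to groups whose simple factors have bounded rank, and solves it for connected groups with no simple factors of rank below $20$.

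Bibliography: 14 titles.

\textbf{Key words:} compact linear group, orbit space, polynomial factorization map.
\end{quote}

\section{Introduction}

Let $V$ be a Euclidean space and $G\subset\Or(V)$ a compact group, with identity component $G^0$ and Lie algebra $\g$. We begin with two definitions. The first weakens the condition that $V/G$ be a manifold, and the second strengthens it.

\begin{df}
The quotient $V/G$ is a \emph{$\Q$-manifold} if at each point it has the rational local homology of the Euclidean space of the same dimension.
\end{df}

\begin{df}
A \emph{factorization map} for $G$ is a proper polynomial map of $V$ onto a real vector space $W$ whose fibres are the orbits. It induces a homeomorphism $V/G\cong W$. It is \emph{equivariant} if the resulting action on $W$ of the normalizer of $G$ in $\Or(V)$ is linear.
\end{df}

The problem is to describe the groups for which $V/G$ is a manifold. For finite groups it was solved by Mikhailova~\cite{Mi} and Lange~\cite{La}. Styrt studied groups with commutative $G^0$ in \cite{S1,S7} (for tori see also~\cite{AG}) and groups with $\g\cong\mathfrak{su}_2$ in \cite{S2,S8}. For the other classical simple algebras he treated irreducible representations~\cite{S3,S4}. Polynomial and semialgebraic maps onto a vector space were constructed for particular families in \cite{S2,S5,S6}. Here both the group and the representation are arbitrary.

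Let $\F$ be $\R$, $\C$ or $\Hq$, and put $E=\F^n$, $E'=\F^{n'}$. Write $\Un(E)$ for $\Or_n$, $\Un_n$, $\Sp_n$ respectively, $\mathfrak u(E)$ for its Lie algebra, and $\SU(E)$ for $\SO_n$ or $\SU_n$. Let $S(E)$ be the space of self-adjoint operators, $S_0(E)$ its traceless part, and $fE$ the sum of $f$ copies of $E$. In Table~\ref{tab} all actions are the natural ones, and $n,n'\ge16$.

\begin{table}[ht]
\centering\small
\caption{}\label{tab}
\begin{tabular}{|r|l|l|l|l|}\hline
 & $\F$ & Group & Space & Conditions\\\hline
1 & $\R,\C,\Hq$ & $\Un(E)$ & $(n+1)E$ & \\
2 & $\R,\C$ & $\SU(E)$ & $nE$ & \\
3 & $\R,\C,\Hq$ & $\Un(E)$ & $S_0(E)\oplus2E$ & \\
4 & $\R,\C$ & $\SU(E)$ & $S_0(E)\oplus E$ & \\
5 & $\R,\C$ & $\SU(E)$ & $\Lambda^2E\oplus2E$ & \\
6 & $\Hq$ & $\Un(E)$ & $\mathfrak u(E)\oplus E$ & \\
7 & $\C$ & $\{g\in\Un(E):\det g=\pm1\}$ & $\Sym^2E\oplus E$ & \\\hline
8 & $\R,\C$ & $\SU(E)\times\SU(E')$ & $\Hom(E,E')\oplus E$ & $n'\in\{n-1,n\}$\\
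9 & $\R,\C$ & $\{(g,g')\in\Un(E)\times\Un(E'):$ & $\Hom(E,E')$ & $f+f'=2$,\\
 & & $\quad\det g=\det g'\}$ & $\quad{}\oplus fE\oplus f'E'$ & $-f\le n'-n\le f'$\\
10 & $\Hq$ & $\Un(E)\times\Un(E')$ & $\Hom(E,E')$ & $f+f'=2$,\\
 & & & $\quad{}\oplus fE\oplus f'E'$ & $n'-n=f'-1$\\\hline
\end{tabular}
\end{table}

Call a group $H\subset\Or(V)$ \emph{tabular} if there are decompositions $H=H_1\times\dots\times H_k$ and $V=V_0\oplus V_1\oplus\dots\oplus V_k$, $k\ge0$, such that each $H_i$ acts trivially on $V_j$ for $j\ne i$ and each pair $(H_i,V_i)$ is in Table~\ref{tab}.

\begin{theorem}\label{main}
Let $G\subset\Or(V)$ be any compact group such that $V/G$ is a $\Q$-manifold. Then $G$ has a normal tabular subgroup that contains every simple factor of $G^0$ of rank at least $20$.
\end{theorem}

\begin{theorem}\label{fact}
Every tabular group has an equivariant factorization map.
\end{theorem}

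\begin{cor}\label{red}
The quotient $V/G$ is a manifold if and only if $G$ has a normal tabular subgroup $H$ such that all simple factors of $(G/H)^0$ have rank less than $20$ and the linear action of $G/H$ on $W=V/H$ has a manifold as its quotient. The same holds for homology manifolds and for $\Q$-manifolds.
\end{cor}

In particular, if $G^0$ has no simple factors of rank less than $20$, then $(G/H)^0$ is a torus, and we are in the setting of \cite{Mi,La,S1,S7}. For connected groups the answer is the following. A \emph{circuit} is a minimal linearly dependent family of vectors. Weights of a torus are counted once for each two-dimensional irreducible summand.

\begin{theorem}\label{conn}
Let $G$ be connected, with arbitrary centre, and let all its simple factors have rank at least $20$. The following are equivalent:
\begin{enumerate}
\item[1)] $V/G$ is a $\Q$-manifold;
\item[2)] $V/G$ is homeomorphic to a vector space;
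\item[3)] $G$ has a factorization map;
\item[4)] $G$ has a normal tabular subgroup $H$ such that $G/H$ is a torus whose nonzero weights on $W=V/H$ split into circuits with linearly independent spans.
\end{enumerate}
\end{theorem}

The spaces $W$ are given by explicit formulas in \S\,\ref{part}.

\begin{note}
We do not classify the groups that remain after the reduction when they have simple factors of rank less than $20$. The number $20$ has not been optimized, but some bound is needed. For example, $\R^7/\SO_3\cong\R^4$ and $\R^8/\SU_2\cong\R^5$ for the irreducible representations~\cite{S2}, and these fit none of the series.
\end{note}

The proof of Theorem~\ref{main} starts from Styrt's estimate $\rk\xi\le\rk(\ad\xi)+6$ for elements of isotropy algebras of rank one, obtained for smooth quotients in~\cite{S3}. Such elements span $\g$. The new step is to divide the number $\rk\xi$ among the simple ideals so that each receives at least its own contribution to $\rk(\ad\xi)$. This allows the ideals to be examined separately, however many there are. Theorem~\ref{main} is proved in \S\,\ref{promain}, where Corollary~\ref{red} and Theorem~\ref{conn} are also deduced. Theorem~\ref{fact} is proved independently in \S\,\ref{part}.

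\section{Notation and auxiliary facts}

For $v\in V$ let $G_v$ be the stabilizer and $\g_v$ its Lie algebra. Put $N_v=(\g v)^\perp$, and let $M_v$ be the orthogonal complement of $N_v^{G_v}$ in $N_v$. As a $G_v$-module, $V$ is the sum of $\g/\g_v$, $M_v$ and a trivial module. The stratum of $v$ in $V/G$ has codimension $\dim M_v/G_v$. We say that $V/G$ has \emph{no boundary} if it has no stratum of codimension $1$. This property depends only on the orbits.

\begin{lemma}\label{GL}
If $V/G$ has no boundary, then the principal stabilizer is trivial.
\end{lemma}

\begin{proof}
By \cite[Proposition 1.1]{GL}, two representations with isometric quotients without boundary have equal dimensions. If $P$ is the principal stabilizer, then $V/G$ is isometric to the quotient of $V^P$ by the normalizer of $P$. Hence $V^P=V$.
\end{proof}

For $\xi\in\g$ denote by $\rk_U\xi$ its rank on a module $U$, and put $V^\xi=\Ker\xi$ and
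\[
\delta(\xi)=\tfrac12(\rk_V\xi-\rk_\g\xi)\in\mathbb Z .
\]
A \emph{generic} vector of $V^\xi$ is one from a suitable open dense subset. We always assume that the orbit type is constant near it in $V^\xi$. Then $\xi$ is invertible on $M_v$. So, if the principal stabilizer is finite and $\mathfrak z$ is the centralizer of $\xi$ in $\g_v$, then
\begin{equation}\label{dim}
\dim M_v/G_v=2\delta(\xi)-\dim\mathfrak z .
\end{equation}

\begin{lemma}\label{bd}
If $V/G$ has no boundary, then $\delta(\xi)\ge2$ for all $\xi\ne0$. For connected $G$ the converse holds.
\end{lemma}

\begin{proof}
In the first statement a generic $v\in V^\xi$ is not principal, by Lemma~\ref{GL}. So the left side of \eqref{dim} is at least $2$, and $2\delta(\xi)\ge3$.

Conversely, the principal stabilizer is finite, since $\delta\le0$ on its Lie algebra. Suppose that $G_v$ is transitive on the unit sphere of $M_v$. If $\g_v\ne0$, then $G_v^0$ finitely covers this sphere. It therefore has rank $1$, and $\dim M_v=\dim\g_v+1$, which gives $\delta\le1$ on $\g_v$. If $\g_v=0$, then $M_v=\R$ and some $g\in G$ has $\rk(1-g)=\rk(1-\Ad g)+1$. But $g$ lies in a torus, so both ranks are even.
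\end{proof}

\begin{lemma}\label{free}
Let $L$ be a closed connected normal subgroup of $G$. If $V/L$ has no boundary and $G$ acts trivially on $\g/\Lie L$, then the principal stabilizer $P$ of $G$ is trivial.
\end{lemma}

\begin{proof}
The set $G^0V^P$ has interior points. For $g\in G^0$ and $h\in P$ we have $g^{-1}hg\in Lh$. Hence $P$ preserves the $L$-orbits of the points of $G^0V^P$, and so fixes all $L$-invariant polynomials. Thus $LP$ has the same orbits as $L$. But each point of $gV^P$ is fixed by $gPg^{-1}\subset LP$. Apply Lemma~\ref{GL} to $LP$.
\end{proof}

\begin{lemma}\label{mono}
Let $V/G$ have no boundary, let $\bb\subset\g$ be a semisimple ideal, and let $V'\supset\bb V$ be a $\g$-submodule. Then $\rk_{V'}\xi\ge\rk_\bb\xi$ for all $\xi\in\g$.
\end{lemma}

\begin{proof}
Choose $v\in V'\cap V^\xi$ with $\dim\bb_v$ minimal, and put $N=V'\cap(\bb v)^\perp$. Since $\bb v\cong\bb/\bb_v$, we must show that $\rk_N\xi\ge\rk_{\bb_v}\xi$. By the slice theorem and minimality, $\bb_v$ annihilates $N^\xi$. The derivation $\ad\xi$ of $\bb_v$ is inner, because it comes from a connected group of automorphisms of a compact group. Let it equal $\ad\eta$, $\eta\in\bb_v$. Then
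$\rk_N\xi\ge\rk_N\eta=2\delta(\eta)+\rk_{\bb_v}\eta\ge\rk_{\bb_v}\xi$.
\end{proof}

\begin{df}
A nonzero $\xi\in\g$ is a \emph{vertex} if it lies in an isotropy algebra of rank $1$.
\end{df}

In that case $\g_v$ has rank $1$ for generic $v\in V^\xi$. Indeed, this rank equals the rank of the stabilizer of $v$ in the centralizer of $\xi$, which acts on $V^\xi$.

\begin{lemma}\label{vert}
Let $V/G$ be a $\Q$-manifold. Then it has no boundary, and the vertices span $\g$. Every vertex $\xi$ has $\delta(\xi)\in\{2,3\}$. If $\delta(\xi)=3$ and $v\in V^\xi$ is generic, then $\Ad(g)\xi=-\xi$ for some $g\in G_v$.
\end{lemma}

\begin{proof}
By the slice theorem, the quotient $X_v$ of the unit sphere of $M_v$ by $G_v$ has the rational homology of a sphere of dimension $\dim X_v$. In particular it is not a point, so there is no boundary.

We show by induction on $\dim\g_v$ that $\g_v$ is spanned by vertices. Let its Cartan subalgebra $\mathfrak t$ have dimension at least $2$. By Lemma~\ref{GL}, $\mathfrak t$ acts faithfully on $N_v$, so it has two nonproportional weights. Their kernels span $\mathfrak t$. Each kernel lies in an algebra $\g_{v+x}\subsetneq\g_v$, where $x$ is a small vector in the corresponding weight plane. Since the conjugates of $\mathfrak t$ cover $\g_v$, the induction step follows. Now take $v=0$.

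Let $\xi$ be a vertex and $v\in V^\xi$ generic. By \eqref{dim}, $\dim X_v=2\delta(\xi)-2$. The group $G_v$ acts on the sphere of $M_v$ with finite stabilizers. So $H^*(X_v;\Q)$ is the equivariant cohomology of that sphere, that is, the algebra of invariants of the Weyl group of $G_v$ in $\Q[x]/(x^m)$, where $\deg x=2$ and $2m=\dim M_v$. It is generated by $x^2$ if $G_v$ contains an element reversing $\xi$, and by $x$ otherwise. Accordingly $\dim X_v$ equals $4$ or $2$.
\end{proof}

\section{Ranks of operators in representations}

Let an operator $\xi$ act diagonalizably on a complex space $U$ of dimension $d$, with eigenvalue multiplicities $a_\lambda$. Put
\[
s(U)=d-\max_\lambda a_\lambda,\qquad \sigma(U)=d-\frac1d\sum_\lambda a_\lambda^2 .
\]
These numbers do not change when a scalar is added to $\xi$, and $s\le\sigma$. If $\xi$ is not scalar, then $\sigma\ge2-2/d\ge1$.

\begin{lemma}\label{tens}
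For the operator $\xi\otimes1+1\otimes\xi'$ on $U\otimes U'$, where $\dim U'=d'$, we have
\[
\rk\ge d's(U),\qquad \rk\ge\tfrac12\bigl(d'\sigma(U)+d\sigma(U')\bigr),\qquad \sigma(U\otimes U')\ge d'\sigma(U).
\]
\end{lemma}

\begin{proof}
The kernel has dimension $\sum a_\lambda a'_{-\lambda}$. This is at most $d'\max a_\lambda$, and also at most $\frac12\bigl(\frac{d'}d\sum a_\lambda^2+\frac d{d'}\sum a_\lambda'^2\bigr)$. The last inequality is the estimate $\|a*a'\|_2\le\|a\|_2\|a'\|_1$ for convolutions.
\end{proof}

Now let $\kk$ be a compact simple Lie algebra of rank $r$ with root system $\Delta$. Fix $\xi\in\kk$ and put $\ph=\rk_\kk\xi$. For the classical algebras $\mathfrak{so}_n$ ($n\ge7$), $\mathfrak{su}_n$ ($n\ge2$), $\mathfrak{sp}_n$ ($n\ge2$), call the complex modules $\C^n$, $\C^n$, $\C^{2n}$ and their duals \emph{standard}. The corresponding real module is $E=\F^n$. For a nontrivial irreducible complex module $U$, put $\rho(U)=r+1$ if $U$ is standard and $\rho(U)=6$ otherwise.

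\begin{lemma}\label{orb}
If a complex module $U$ has $m$ nonzero weights, counted with multiplicity, then $s(U)\ge m\ph/(2|\Delta|)$. If $U$ is irreducible and nontrivial, then $\ph\le\rho(U)\sigma(U)$.
\end{lemma}

\begin{proof}
Choose a Weyl orbit $\Delta'$ of roots in which the proportion of roots not vanishing at $\xi$ is at least $\ph/|\Delta|$. Let $\Omega$ be a Weyl orbit of nonzero weights. Choose a pair $(\mu,\alpha)\in\Omega\times\Delta'$ uniformly among the nonorthogonal pairs, and let $\mu'$ be the reflection of $\mu$ in $\alpha$. By symmetry each of $\mu$, $\mu'$, $\alpha$ is uniformly distributed. If $\alpha(\xi)\ne0$, then $\mu(\xi)\ne\mu'(\xi)$. Hence for any $c$ the probability that $\mu(\xi)\ne c$ is at least $\ph/(2|\Delta|)$. This proves the first statement.

A nonstandard irreducible module has $m\ge|\Delta|/3$, and so $\ph\le6s(U)$. For $A_1$ and $A_2$ this is clear. For the exceptional types the smallest nonzero orbits have $6,24,27,56,240$ elements. In the other cases $U$ has a weight not proportional to a weight of the standard module. Its orbit has at least $r(r+1)/2$ elements in type $A$, at least $\min\{2r(r-1),2^r\}$ in types $B$ and $C$, and at least $\min\{2r(r-1),2^{r-1}\}$ in type $D$.

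Let $U$ be standard, of dimension $d$, and put $u=\sigma(U)$. The rank of $\xi$ on $U\otimes U^*$ is $du$. Counting eigenvalues gives, for any scalar $c$,
\begin{equation}\label{sq}
2\rk(\xi-c)=du+\tfrac12\sum_\lambda(a_\lambda-a_{c-\lambda})^2\pm\sum_{2\lambda\ne c}a_\lambda ,
\end{equation}
with the plus sign on $\Sym^2U$ and the minus sign on $\Lambda^2U$. Thus $\ph=nu$ for $\mathfrak{su}_n$. In the other two cases $a_\lambda=a_{-\lambda}$, whence $\sum_{\lambda\ne0}a_\lambda\le2s(U)\le2u$. So
\begin{equation}\label{phi}
(n-2)u\le2\ph\le nu\ \text{ for }\mathfrak{so}_n,\qquad nu\le\ph\le(n+1)u\ \text{ for }\mathfrak{sp}_n .
\end{equation}
In all cases $\ph\le(r+1)u$.
\end{proof}

Call $\kk$ \emph{large} if $r\ge16$; it is then classical. With $u$ as above, put $w=u/2$ for $\F=\R$ and $w=u$ otherwise. Put $n_*=n+1$ for $\F=\Hq$ and $n_*=n$ otherwise. For $\F=\R$ and $\xi\ne0$ the standard module has $s\ge2$, so $u\ge4-8/n$. Together with \eqref{phi} this gives
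\begin{equation}\label{w}
16w\le\ph\le n_*w,\qquad w\ge7/4\ \text{ if }\xi\ne0 .
\end{equation}
The following real irreducible modules will be called \emph{quadratic}: $S_0(E)$ for every $\F$, $\Lambda^2E$ for $\F=\R,\C$, $\Sym^2E$ for $\F=\C$, and $\mathfrak u(E)$ for $\F=\Hq$. For a real module $Q$, let $s(Q)$ be the sum of the numbers $s$ over the irreducible constituents of $Q\otimes\C$.

\begin{lemma}\label{quad}
Let $\kk$ be large and let $Q\ne E$ be a nontrivial real irreducible module.
\begin{enumerate}
\item[1)] If $Q$ is not quadratic, then $s(Q)\ge2\ph$.
\item[2)] If $Q$ is quadratic, then $s(Q)\ge\ph-3w$.
\item[3)] Let $Q$ be quadratic, and let $\zeta$ be a skew operator on $Q$ commuting with $\kk$. Then $\rk_Q(\xi+\zeta)\ge\ph-2w$. Moreover, $\rk_Q(\xi+\zeta)\ge\ph$ unless $Q$ is $\Lambda^2\C^n$ or $S_0(\Hq^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Use the usual coordinates, normalized in type $A$ to be integers whose sum has absolute value at most $n/2$. The highest weight dominates either a spinor weight or a weight with coordinates $0,\pm1$, of which at least three are nonzero and at least three are zero. Hence $Q\otimes\C$ has at least $2\binom{r+1}3$ nonzero weights in type $A$, and at least $\min\{8\binom r3,2^{r-1}\}$ in the other types. Both numbers are at least $4|\Delta|$. Apply Lemma~\ref{orb}.

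2), 3) Let $U$ be standard. By \eqref{sq}, $2s(\Sym^2U)\ge du$. We claim that $2s(\Lambda^2U)\ge(d-2)u$. Let $\lambda_0$ be an eigenvalue of maximal multiplicity $d-s$, where $s=s(U)$. If $2\lambda_0=c$, the last sum in \eqref{sq} is at most $s$. Otherwise the middle term is at least $(a_{\lambda_0}-a_{c-\lambda_0})^2\ge d-2s$, and the last sum is at most $d$. In both cases $2\rk(\xi-c)\ge du-2s\ge(d-2)u$. Also $s(U\otimes U^*)\ge du$ by Lemma~\ref{tens}.

Removing a trivial summand lowers $s$ by at most $1$ and does not change the rank of $\xi$. Furthermore, $\zeta=0$ unless $Q$ is $\Lambda^2\C^n$ or $\Sym^2\C^n$, where it is a complex scalar. The assertions now follow from \eqref{sq}, \eqref{phi} and \eqref{w}.
\end{proof}

\section{Proofs of the main results}\label{promain}

In \S\S\,\ref{ideals} and \ref{groups} we assume that $V/G$ is a $\Q$-manifold.

\subsection{The action of the large ideals}\label{ideals}

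For a classical algebra let $\xi_0$ be the generator of rotations in the first two coordinates if $\F=\R$, the matrix $\diag(i,-i,0,\dots,0)$ if $\F=\C$, and $\diag(i,0,\dots,0)$ if $\F=\Hq$. Suppose that $\kk$ is a classical ideal of $\g$ with $\kk V=Q\oplus mE$, where $Q$ is zero or quadratic. Counting nonzero weights gives the values of $\delta(\xi_0)$ in Table~\ref{del}. The entries for $\Hom$ refer to two ideals acting on $\Hom(E,E')\oplus fE\oplus f'E'$. In that case $m=f+f'$, and $\xi_0$ is the sum of the two elements just defined. The last column is explained in \S\,\ref{groups}.

\begin{table}[ht]
\centering
\caption{}\label{del}
\begin{tabular}{|c|l|l|l|}\hline
$\F$ & $Q$ & $\delta(\xi_0)$ & $\HH_v$\\\hline
$\R$ & $0$ & $m-n+2$ & $\Or_2$\\
 & $S_0$, $\Hom$ & $m+1$ & $\Or_2$\\
 & $\Lambda^2$ & $m$ & $\SO_2$\\\hline
$\C$ & $0$ & $2(m-n)+3$ & $\Un_2$\\
 & $S_0$, $\Hom$ & $2m$ & $\Un_1\times\Un_1$\\
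 & $\Lambda^2$ & $2m-1$ & $\SU_2$\\
 & $\Sym^2$ & $2m+1$ & $\Or_2$\\\hline
$\Hq$ & $0$ & $2(m-n)+1$ & $\Sp_1$\\
 & $S_0$, $\Hom$ & $2m-1$ & $\Sp_1$\\
 & $\mathfrak u$ & $2m$ & $\Un_1$\\\hline
\end{tabular}
\end{table}

Since $\delta(\xi_0)\ge2$, we always have $m\ge1$, and
\begin{equation}\label{low}
\begin{aligned}
&m\ge n_*&&\text{if }Q=0;\\
&m\ge2&&\text{if $Q=\Lambda^2E$, or if $\F=\Hq$ and $Q=S_0,\Hom$}.
\end{aligned}
\end{equation}

\begin{prop}\label{str}
Every simple ideal $\kk\subset\g$ of rank at least $20$ lies in an ideal $\cc$ such that $V_\cc:=\cc V$ is annihilated by all simple ideals outside $\cc$ and
\begin{equation}\label{Vc}
V_\cc=Q\oplus fE\oplus f'E' .
\end{equation}
Here either $\cc=\kk$, $f'=0$ and $Q$ is zero or quadratic, or $\cc=\kk\oplus\kk'$, where $\kk'$ is a large ideal over the same $\F$ and $Q=\Hom(E,E')$. The centre of $\g$ acts on each of $fE$, $f'E'$ by complex scalars if $\F=\C$, and trivially otherwise.
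\end{prop}

\begin{proof}
Let $V_*$ be the sum of the spaces $\kk V$ over all large ideals $\kk$. Call a simple ideal \emph{active} if it acts nontrivially on $V_*$. Fix $\xi\in\g$ and write $\ph_\kk=\rk_\kk\xi$. Lemma~\ref{mono}, applied to $V_*^\perp$ and the sum of the inactive ideals, gives
\begin{equation}\label{start}
2\delta(\xi)\ge\rk_{V_*}\xi-\sum_{\kk\text{ active}}\ph_\kk .
\end{equation}

\emph{Step 1: dividing the rank.} We give each active ideal a nonnegative \emph{share} of $\rk_{V_*}\xi$. Decompose $V_*$ into irreducible $\g$-modules $R$. Then $R\otimes\C$ is $U$ or $U\oplus U^*$, where $U=U_1\otimes\dots\otimes U_t$ and $U_i$ is a nontrivial irreducible module of a simple ideal $\kk_i$. The centre acts on $U$ by scalars. Number the factors so that $\kk_1$ has the largest rank $r$; then $r\ge16$. Write $d_i,\sigma_i,\rho_i,\ph_i$ for the numbers attached to $U_i$, and put $D=\dim R$ and $d'=d_2\cdots d_t$. For $t\ge2$ put $\gamma=\max_{i\ge2}\sigma_i/d_i$. Lemmas~\ref{tens} and~\ref{orb} give
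\begin{equation}\label{gam}
\rk_R\xi\ge\frac{D\sigma_1}{2d_1}+\frac{D\gamma}2,\qquad
\sum_{i\ge2}(\ph_i+7\sigma_i)\le\gamma\sum_{i\ge2}(\rho_i+7)d_i .
\end{equation}
Note that $\rho_i\le r+1$ and $\sum_{i\ge2}d_i\le d'$. There are five types of summands.

(a) \emph{$t=1$ and $U_1$ is standard.} Take all such summands for $\kk_1$ together. Their complexification is $U_1\otimes Z$, plus its dual if $\F=\C$, where only the centre acts on $Z$. Give $\kk_1$ the amount $w$ for each copy of $E$. By Lemma~\ref{tens}, a \emph{remainder} of at least $d_1\sigma(Z)/2$ is left undistributed.

(b) \emph{$t=1$ and $U_1$ is not standard.} Give all of $\rk_R\xi$ to $\kk_1$.

(c) \emph{$t=2$, both $U_i$ are standard, and $\kk_2$ has rank at least $9$.} We call $R$ a \emph{link}. Give $\kk_i$ the amount $D\sigma_i/(2d_i)$. For a large ideal this is again $w$ for each copy of its module $E$. Since $D\ge2rd'$, the ideal $\kk_2$ receives at least $r\sigma_2$.

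(d) \emph{$t\ge2$, $U_1$ is standard, and $R$ is not a link.} Give $\kk_1$ the amount $D\sigma_1/(2d_1)$, that is, $w$ for each copy of $E$. Give each other $\kk_i$ the amount $\ph_i+7\sigma_i$. As $D\ge2rd'$, this is allowed by \eqref{gam} provided that $\sum_{i\ge2}(\rho_i+7)d_i\le rd'$. This is clear if $\rho_i\le9$ for all $i\ge2$. Otherwise $t\ge3$ and $d_i\ge10$ for some $i\ge2$, so the sum is at most $(r+8)(\frac12+\frac1{10})d'\le rd'$.

(e) \emph{$t\ge2$ and $U_1$ is not standard.} Give $\kk_1$ three quarters of $\rk_R\xi$, and each other $\kk_i$ the amount $\ph_i+7\sigma_i$. Here $D\ge r(r+1)d'$, so by \eqref{gam} the last quarter is at least $D\gamma/8\ge(r+8)d'\gamma$, which suffices.

\smallskip
The \emph{surplus} of an active ideal $\kk$ is its total share minus $\ph_\kk$. Call $\kk$ \emph{overloaded} if its surplus exceeds $6$ whenever the component of $\xi$ in $\kk$ is nonzero.

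\emph{Step 2: every surplus is nonnegative.} This is clear for overloaded ideals. The ideals $\kk_i$, $i\ge2$, in types (d) and (e) are overloaded. So is $\kk_1$ in type (e). Indeed, as a $\kk_1$-module $R$ then contains two quadratic modules or a module from Lemma~\ref{quad}.1. Hence $\rk_R\xi\ge2\ph-6w$, and by \eqref{w}
\[
\tfrac34(2\ph-6w)-\ph=\tfrac12(\ph-9w)\ge\tfrac72w>6 .
\]
An active ideal that is neither large nor overloaded occurs in a link. It receives at least $r\sigma_2\ge\rho_2\sigma_2\ge\ph_2$.

Let $\kk$ be large and not overloaded. It receives $w$ for each copy of $E$ in $V$, and its other nontrivial submodules lie in summands of type (b). By the estimate just made, $\kk V=Q\oplus mE$ with $Q$ zero or quadratic. If $Q=0$, the surplus is at least $(m-n_*)w$, which is nonnegative by \eqref{low}. If $Q\ne0$, it is at least $(m-2)w$ by Lemma~\ref{quad}.3. When $m<2$ it is still nonnegative, by \eqref{low} and the last assertion of that lemma.

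\emph{Step 3: conclusions.} By \eqref{start} and Lemma~\ref{vert}, at a vertex every surplus and every remainder is at most $6$. The vertices span $\g$, so each simple ideal contains a nonzero component of some vertex. Hence no ideal is overloaded, and types (d) and (e) do not occur. Since $w\ge7/4$, every large ideal satisfies
\begin{equation}\label{up}
m\le n_*+3\le n+4\ \text{ if }Q=0,\qquad m\le5\ \text{ if }Q\ne0 .
\end{equation}
In type (a) we have $d_1\ge17$, so every vertex, and hence all of $\g$, acts on $Z$ by scalars. For $\F\ne\C$ the module $Z$ is self-dual and these scalars vanish.

Now let $\kk$ have rank at least $20$. If it occurs in no link, take $\cc=\kk$. Suppose that it is linked with $\kk'$. Then $\kk'$ is large, since otherwise its surplus would be at least $(20-16)\sigma_2\ge4\cdot1.8>6$. The link contains at least $n'$ copies of $E$ and $n$ copies of $E'$. By \eqref{up}, neither ideal has a quadratic summand, and $|n-n'|\le4$.

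Unless the two ideals are over the same $\F$ and the link is $\Hom(E,E')$, it contains at least $2n'$ copies of $E$ or at least $2n$ copies of $E'$. This contradicts \eqref{up}. A second link at $\kk$ or $\kk'$ would add at least $9$ further copies, again contradicting \eqref{up}. So $\cc=\kk\oplus\kk'$ has the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{groups}

Fix $\cc$ as in Proposition~\ref{str}, and put $m=f+f'$. Write the vectors of \eqref{Vc} as triples $(A,X,Y)$, where $A\in Q$, the matrix $X$ has columns $x_j\in E$, and $Y$ has columns $y_j\in E'$. Let $\HH$ be $\Un(E)$ or $\Un(E)\times\Un(E')$, acting naturally on $V_\cc$ and trivially on $V_\cc^\perp$. We have to determine how much of $\HH$ lies in $G$. In the case of two ideals, \eqref{low} applied to each of them gives
\begin{equation}\label{two}
n'+f\ge n_*,\qquad n+f'\ge n'_* .
\end{equation}

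By Schur's lemma and the description of the automorphisms of the classical algebras, the normalizer $\mathcal N$ of $\cc$ in $\Or(V_\cc)$ is generated by $\HH$ and the following transformations:
\begin{enumerate}
\item[(N1)] scalars on $Q$ (the group $\Un_1$ if $\F=\C$ and $Q=\Lambda^2,\Sym^2,\Hom$, and $\pm1$ otherwise);
\item[(N2)] right multiplication of $X$ and $Y$ by elements of $\Un(\F^f)$ and $\Un(\F^{f'})$;
\item[(N3)] complex conjugation, if $\F=\C$;
\item[(N4)] the exchange $(A,X,Y)\mapsto(A^*,Y,X)$, if $Q=\Hom$, $n=n'$ and $f=f'$.
\end{enumerate}

For $\F=\C$ and $Q=0,S_0,\Hom$, let $\xi_1\in\Lie\HH$ act on $E$ and $E'$ as $\diag(i,0,\dots,0)$. If $\xi_1\in\g$, then
\begin{equation}\label{xi1}
\delta(\xi_1)=m-n+1\ \text{ for }Q=0,\qquad \delta(\xi_1)=m\ \text{ for }Q=S_0,\Hom .
\end{equation}

Let $\xi$ be $\xi_0$ or $\xi_1$, and let $v\in V^\xi$ be generic. Its component $A$ consists of a corner block of size at most $2$ and an arbitrary block $A_0$ on the kernels of $\xi$ in $E$ and $E'$. The vectors $x_j,y_j$ are arbitrary vectors of these kernels. Bring $A_0$ to normal form. Its stabilizer is a product of groups $\Or_1$, $\Un_1$, $\Sp_1$ and, for $Q=\Hom$, of the unitary group of its kernel or cokernel. By \eqref{low} and \eqref{two}, no nontrivial element of this stabilizer fixes generic $x_j,y_j$. For $Q=0$ the $x_j$ simply span the kernel of $\xi$. So $\HH_v$ is the stabilizer of the corner block. For $\xi_1$ it is $\Un_1$. For $\xi_0$ it is the group in Table~\ref{del}, embedded diagonally if $Q=\Hom$. Wherever $\Or_2$ occurs, the elements of its nonidentity component have determinant $-1$ on $E$, and also on $E'$ if $Q=\Hom$.

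\begin{lemma}\label{stab}
Exclude the case $\F=\C$, $Q\in\{S_0,\Hom\}$, $m=1$. Let $\xi\in\{\xi_0,\xi_1\}\cap\g$, and let $v\in V^\xi$ be generic. Then $\g_v\subset\Lie\HH_v$. If $\F\ne\Hq$, then every $g\in G_v$ that preserves $V_\cc$ lies in $\HH_v$.
\end{lemma}

\begin{proof}
Let $g\in G_v$ preserve $V_\cc$; for $\F=\Hq$ assume that $g\in G^0$. We first show that $g$ acts on $V_\cc$ as an element of $\HH$. For $\F=\Hq$ this follows from Proposition~\ref{str}.

Let $\F\ne\Hq$, and let $\HH^+$ be the normal subgroup of $\mathcal N$ generated by $\HH$ and (N1). It contains the scalars from (N2). By Proposition~\ref{str}, $G^0$ acts on $V_\cc$ through $\HH^+$. So the elements of $G$ that preserve $V_\cc$ fall into finitely many cosets of $\HH^+$. We claim that each nontrivial coset changes the restriction to $V^\xi$ of some $\HH^+$-invariant polynomial. Such a coset then contains no element fixing a generic $v$.

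A coset involving (N4) changes the sign of $|X|^2-|Y|^2$. The matrices $X^*X$ and $Y^*Y$ span all self-adjoint matrices as $v$ varies in $V^\xi$. So any other nontrivial coset changes one of them, unless it involves (N3) and $f,f'\le1$. By \eqref{low} and our exclusion, this leaves $Q=\Sym^2$ with $f=1$, and $Q=\Hom$ with $f=f'=1$. Put $c_j=x_1^*(A\bar A)^jA\bar x_1$ or $c_j=y_1^*A(A^*A)^jx_1$, respectively. The invariant $\Img(\bar c_0c_1)$ is not identically zero on $V^\xi$, and the coset changes its sign. This proves the claim.

Thus $g|_{V_\cc}\in\HH^+$. If $Q=0$, or $Q=\Hom$ and $ff'=0$, then $\HH^+=\HH$. Otherwise there is an $\HH$-invariant that is linear in $A$ and nonzero at $v$. It is $x_1^*Ax_1$, $x_1^*A\bar x_2$, $x_1^*A\bar x_1$ or $y_1^*Ax_1$ for $Q=S_0,\Lambda^2,\Sym^2,\Hom$ respectively. Hence the factor (N1) of $g$ is trivial.

It remains to show that $g$ is trivial on $V'=V_\cc^\perp$. Let $G_1\subset G$ consist of the elements that act on $V_\cc$ as elements of $\HH$. Let $L$ be the identity component of the kernel of this action. By Lemma~\ref{bd}, $V'/L$ has no boundary. The group $\HH$ acts trivially on $\Lie\HH/\cc$, so $G_1$ acts trivially on $\Lie G_1/(\cc+\Lie L)$. Also $\cc V'=0$. By Lemma~\ref{free}, the image of $G_1$ in $\Or(V')$ has trivial principal stabilizer. Since $V'\subset V^\xi$, the component of $v$ in $V'$ is generic, and $g|_{V'}=1$.
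\end{proof}

An element that reverses $\xi_0$ or $\xi_1$ normalizes $\cc$, and so preserves $V_\cc$. We now combine Lemmas~\ref{vert} and~\ref{stab} with Table~\ref{del}. In the case of two ideals, the conditions on $n'-n$ in Table~\ref{tab} follow from \eqref{two}.

\emph{Case $\F=\Hq$.} The element $\xi_0$ is a vertex, so $\delta(\xi_0)\in\{2,3\}$. This gives rows 1, 3, 10 and 6.

\emph{Case $\F=\R$.} Again $\xi_0$ is a vertex. The value $\delta(\xi_0)=2$ gives rows 2, 4, 8 and 5. If $\delta(\xi_0)=3$, then $G\cap\HH_v$ contains an element that reverses $\xi_0$. Hence $Q\ne\Lambda^2$, and this element has determinant $-1$ on $E$ (and on $E'$). So $G$ contains the group of row 1, 3 or 9.

\emph{Case $\F=\C$.} For $Q=\Lambda^2$ the element $\xi_0$ is a vertex, so $m=2$, which is row 5. For $Q=\Sym^2$ it is also a vertex, so $m=1$ and $\delta(\xi_0)=3$. The element that reverses $\xi_0$ has determinant $-1$, which gives row 7.

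Let $Q=0$, $S_0$ or $\Hom$. The least allowed value of $m$ gives row 2, 4 or 8. For larger $m$ we have $\delta(\xi_0)\ge4$, so $\xi_0$ is not a vertex. Thus $\g_v$ has rank $2$. It contains $\cc\cap\Lie\HH_v$, so it equals $\Lie\HH_v$, and $\xi_1\in\g$. By Lemma~\ref{stab}, $\xi_1$ is a vertex, and no element of the stabilizer of a generic vector of $V^{\xi_1}$ reverses it. Hence $\delta(\xi_1)=2$. By \eqref{xi1}, the algebra $\cc+\R\xi_1$ generates the group of row 1, 3 or 9.

\smallskip
In every case $G$ contains a group $H_\cc$ from Table~\ref{tab} that acts trivially on $V_\cc^\perp$. Each of (N1)--(N4) normalizes it, so it is determined by $\cc$. Distinct ideals $\cc$ have orthogonal spaces $V_\cc$, and $G$ permutes these ideals. Hence the product of the groups $H_\cc$ is a normal tabular subgroup. Theorem~\ref{main} is proved.

\subsection{Proofs of Corollary~\ref{red} and Theorem~\ref{conn}}

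For a normal tabular subgroup $H$, Theorem~\ref{fact} gives $V/G\cong W/(G/H)$ with a linear action on $W$. Together with Theorem~\ref{main} this proves the corollary.

In Theorem~\ref{conn} the implications $3)\Rightarrow2)\Rightarrow1)$ are clear. The implications $1)\Rightarrow4)\Rightarrow3)$ reduce in the same way to the case of a torus. That case is known \cite{S1,AG}, and we recall the argument.

Suppose that the quotient by a torus is a $\Q$-manifold. A hyperplane spanned by weights is annihilated by a vertex, which no element of the torus reverses. By Lemma~\ref{vert}, exactly two weights lie outside the hyperplane. So all circuits of the matroid dual to the system of nonzero weights have two elements. The dual matroid is then a direct sum of matroids of rank one, and the weight system is a direct sum of circuits.

Conversely, such a torus is the direct product of the tori corresponding to the circuits. After conjugating some coordinates, each factor is the kernel in $(\Un_1)^k$ of a monomial $z_1^{a_1}\cdots z_k^{a_k}$ with all $a_j>0$. This monomial and the differences $|z_j|^2-|z_1|^2$ form a factorization map. Indeed, for fixed differences the modulus of the monomial increases strictly from $0$ to $\infty$ with $|z_1|$. Theorem~\ref{conn} is proved.

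\section{Analysis of the particular series}\label{part}

Here we prove Theorem~\ref{fact}. The normalizer of a tabular group permutes the pairs $(H_i,V_i)$. So it is enough to treat one row of Table~\ref{tab} at a time and to check linearity for (N1)--(N4). The maps in \S\S\,\ref{r12}--\ref{r5} are weighted homogeneous, with $A$ of degree $2$ and the vectors of degree $1$. Once they separate orbits they vanish only at $0$, and so they are proper.

\subsection{Rows 1 and 2}\label{r12}

These constructions are known: see \cite{Ar} for row 1 and \cite[Theorem 5.1]{S2} for row 2. The matrix $X^*X$ separates the orbits of $\Un(E)$ and runs over all positive semidefinite matrices of rank at most $n$. In row 1 these are the singular ones, and each class modulo real scalar matrices contains exactly one of them. So the traceless part of $X^*X$ is a factorization map.

In row 2 we add $\det X$. Along the positive semidefinite part of each class, $\det X^*X=|\det X|^2$ increases strictly from $0$ to $\infty$. So the traceless part and $\det X$ take arbitrary values and determine $X^*X$, and hence the orbit of $\SU(E)$. Both maps are visibly equivariant.

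\subsection{Row 3}\label{r3}

Let $\K$ be $\R$, $\C$ or $\Hq$, of real dimension $k$, and let $\mathcal E=\K^\nu$, $\nu\ge2$. Consider the action of $\Un(\mathcal E)$ on the space $\mathcal V$ of pairs
\[
(\mathcal A,B)\in S(\mathcal E)\oplus\Hom(\K^2,\mathcal E).
\]
The \emph{cyclic subspace} of a pair is the least $\mathcal A$-invariant subspace that contains the image of $B$. The pair is \emph{cyclic} if this subspace is $\mathcal E$; its stabilizer is then trivial. Let $\lambda_j$ be the eigenvalues of $\mathcal A$ and $e_j$ orthonormal eigenvectors, and put $b_j=B^*e_j$. Define
\begin{gather*}
p(t)=\prod_j(t-\lambda_j),\qquad \Gamma(t)=B^*(t-\mathcal A)^{-1}B=\sum_j\frac{b_jb_j^*}{t-\lambda_j},\\
P=p\,\Gamma,\qquad q=p\det\Gamma .
\end{gather*}
On $S(\K^2)$ the determinant is a quadratic form that vanishes at each $b_jb_j^*$. So $P$ and $q$ are polynomials in $t$, of degrees at most $\nu-1$ and $\nu-2$. The coefficients of $p$, $P$ and $q=(\det P)/p$ are invariant polynomials on $\mathcal V$. The functions $p$ and $\Gamma$ determine the orbit. Indeed, the matrices $B^*\mathcal A^jB$ determine the pair on its cyclic subspace up to a unique isometry, and $p$ then gives the spectrum on the orthogonal complement.

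Let $P_0$ be the traceless part of $P$, and put
\[
\Phi(\mathcal A,B)=(p+q,\;P_0).
\]
The first entry is monic of degree $\nu$. Omitting its leading term, we regard $\Phi$ as a map to a vector space $\mathcal W$ of dimension $(k+2)\nu=\dim\mathcal V-\dim\Un(\mathcal E)$.

\begin{prop}\label{base}
$\Phi$ is a factorization map.
\end{prop}

\begin{proof}
We use the operator $\mathcal A-iBB^*$, familiar from the theory of characteristic functions of non-self-adjoint operators. Put
\[
h=p-q+i\tr P=p\,(1+i\tr\Gamma-\det\Gamma).
\]
For $\K=\R,\C$ we have $h=\det(t-\mathcal A+iBB^*)$. For $\K=\Hq$, regard $\mathcal E$ as a complex space; then the same determinant equals $h^2$. In all cases the roots of $h$ lie in the closed lower half-plane. A real number $t$ is a root if and only if $\mathcal Ae=te$ and $B^*e=0$ for some $e\ne0$. For real $t$,
\begin{equation}\label{hh}
|h|^2=(p+q)^2+(\tr P)^2-4\det P=(p+q)^2+2\tr P_0^2 .
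\end{equation}
So $\Phi$ determines $h\bar h$, and hence the monic polynomial $h$. It therefore determines $p$ and $P$, and separates the orbits.

Let $\Sigma\subset\mathcal W$ be the closed semialgebraic set on which $p+q$ and the $k+1$ coordinates of $P_0$ have a common real root. Its codimension is at least $k+1\ge2$, so its complement is connected and dense. By \eqref{hh}, the preimage of this complement is the set of cyclic pairs. The quotient of that set is a manifold of dimension $\dim\mathcal W$. By invariance of domain its image is open. The image of $\Phi$ is closed, so it is all of $\mathcal W$.
\end{proof}

The substitution $\mathcal A\mapsto-\mathcal A$ acts by
\begin{equation}\label{par}
(p+q)(t)\mapsto(-1)^\nu(p+q)(-t),\qquad P_0(t)\mapsto(-1)^{\nu-1}P_0(-t).
\end{equation}
The group $\Un(\K^2)$ and, for $\K=\C$, complex conjugation fix $p+q$ and act linearly on $P_0$. Finally, the coefficient of $t^{\nu-1}$ in $p+q$ is $-\tr\mathcal A$. Setting it equal to zero gives an equivariant factorization map for row 3.

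\subsection{Row 4}

For $(A,x)\in S_0(E)\oplus E$ put $p=\det(t-A)$ and $P=p\cdot x^*(t-A)^{-1}x$. Then
\[
h=\det(t-A+ixx^*)=p+iP .
\]
As above, $h$ separates the orbits of $\Un(E)$. Its roots $\zeta_j$ lie in the closed lower half-plane, and their sum is purely imaginary. Every monic polynomial with these two properties occurs. Indeed, by the Hermite--Biehler theorem \cite[Ch.~VII]{Le}, $p$ then has real roots $\lambda_j$ and $P/p=\sum c_j/(t-\lambda_j)$ with $c_j\ge0$.

Put $z=\det(x,Ax,\dots,A^{n-1}x)\in\F$. In an eigenbasis of $A$ we find
\[
|z|^2=\prod_j|P(\lambda_j)|=\prod_j|h(\lambda_j)|=\prod_j|p(\zeta_j)|=2^{-n}\prod_{j,l}|\zeta_j-\bar\zeta_l| .
\]
Move all $\zeta_j$ downwards by the same amount, starting from the position in which the highest one is real. The last product then increases strictly from $0$ to $\infty$. So $z$ and the $n-1$ complex coefficients of the characteristic polynomial of the traceless part of $A-ixx^*$ take arbitrary values and determine $h$.

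An element $g\in\Un(E)$ multiplies $z$ by $\det g$. If $z=0$, then $x$ is not cyclic, and the stabilizer contains elements with any determinant of modulus $1$. Hence these invariants form a factorization map for $\SU(E)$. The transformations (N1)--(N3) replace $C=A-ixx^*$ by $-C^*$, $C$ or $C^T$, and act linearly on $z$. So the map is equivariant.

\subsection{Rows 5, 6, 7, 10, and row 9 with $n'-n=f'-1$}\label{r5}

We realize these representations as fixed subspaces in $\mathcal V$. Let $\tau$ denote a pair of isometries of $\mathcal E$ and $\K^2$, as in Table~\ref{tau}. It acts on $\mathcal V$ by the involution
\[
(\mathcal A,B)\mapsto(-\tau\mathcal A\tau^{-1},\ \tau B\tau^{-1}).
\]
In each case $\mathcal V^\tau$ is the space from Table~\ref{tab}, and the centralizer of $\tau$ in $\Un(\mathcal E)$ is $\HH$. In rows 9 and 10 we may assume that $f\ge f'$.

\begin{table}[ht]
\centering\small
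\caption{}\label{tau}
\begin{tabular}{|l|c|c|l|c|c|}\hline
Row & $\K$ & $\nu$ & $\tau$ & $\mathcal A$ & $(k_+,k_-)$\\\hline
5, $\F=\R$ & $\C$ & $n$ & complex conjugation & $iA$ & $(2,1)$\\
5, $\F=\C$ & $\Hq$ & $n$ & left multiplication by $i$ & $Aj$ & $(3,2)$\\
6 & $\C$ & $2n$ & antilinear, $\tau^2=-1$ & $iA$ & $(0,3)$\\
7 & $\R$ & $2n$ & complex structure & $e\mapsto A\bar e$ & $(0,2)$\\
9, 10, $f=1$ & $\F$ & $2n$ & $1$ on $E,\F^f$; $-1$ on $E',\F^{f'}$ & $A+A^*$ & $(1,k)$\\
9, 10, $f=2$ & $\F$ & $2n-1$ & the same & $A+A^*$ & $(k+1,0)$\\\hline
\end{tabular}
\end{table}

Here $k_\pm$ are the dimensions of the eigenspaces $S_\pm$ of $\tau$ in $S_0(\K^2)$. By \eqref{par}, $\tau$ acts linearly on $\mathcal W$. Evaluation at $t=0$ maps $\mathcal W^\tau$ onto the space $\Theta=\R\oplus S_-$ if $\nu$ is even, and onto $\Theta=S_+$ if $\nu$ is odd. In every case $\dim\Theta\ge2$.

\begin{lemma}\label{fix}
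$\Phi\colon\mathcal V^\tau\to\mathcal W^\tau$ is an equivariant factorization map for $\HH$.
\end{lemma}

\begin{proof}
Take two $\tau$-fixed pairs with the same image. The unique isometry between their cyclic subspaces commutes with $\tau$. On the orthogonal complements the two operators have equal spectra. Choose isometries between the eigenspaces with positive eigenvalues, and transfer them by $\tau$ to the negative ones. The remaining kernels are isomorphic as spaces with $\tau$, by cancellation. So the pairs lie in one orbit of $\HH$.

At a cyclic pair $v\in\mathcal V^\tau$, the map $\Phi$ sends a small slice homeomorphically onto a neighbourhood of $\Phi(v)$, and it commutes with $\tau$. So $\Phi(\mathcal V^\tau)\setminus\Sigma$ is open and closed in $\mathcal W^\tau\setminus\Sigma$. It is nonempty: for a generic $\tau$-fixed pair the spectrum of $\mathcal A$ is simple and $B^*$ annihilates no eigenvector. A common root at a given $t\ne0$ imposes $k+2$ independent conditions on $\mathcal W^\tau$, and a common root at $0$ imposes $\dim\Theta$ conditions. So $\Sigma\cap\mathcal W^\tau$ has codimension at least $2$, and the map is onto.

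Modulo $\HH$ and (N2), the transformations (N1) reduce to $\mathcal A\mapsto\pm\mathcal A$. The transformations (N2)--(N4) are restrictions of elements of $\Un(\mathcal E)\times\Un(\K^2)$ or, for $\K=\C$, of complex conjugation. All of these act linearly on $\mathcal W$.
\end{proof}

This settles rows 6 and 10. In rows 5, 7 and 9 the group is the kernel of a surjective character $\chi\colon\HH\to\Un(\F)$, equal to $\det g$, $(\det g)^2$ and $\det g'/\det g$ respectively. We define a polynomial map $z=(z_1,z_2)$ to $\F^2$ with $z(gv)=\chi(g)z(v)$. For even $\nu$, let $z_1+\lambda z_2$ be, respectively,
\[
\Pf\bigl(A+\lambda(x_1x_2^T-x_2x_1^T)\bigr),\qquad \det(A+\lambda x_1x_1^T),\qquad \det(A+\lambda y_1x_1^*).
\]
For odd $\nu$, let $z_j$ be the Pfaffian of $A$ bordered by $x_j$ in row 5, and the determinant of $A$ with the row $x_j^*$ appended in row 9. The transformations (N1)--(N4) act linearly on $z$.

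\begin{lemma}\label{hopf}
Up to a linear isomorphism $\Theta\cong\R\oplus\F$, the value of $\Phi$ at $t=0$ is $(|z_1|^2-|z_2|^2,\ \bar z_1z_2)$.
\end{lemma}

\begin{proof}
It is enough to consider generic $A$. Let $\nu$ be even. Then $p(0)=\varepsilon|z_1|^2$ with $\varepsilon=(-1)^{\nu/2}$. Up to a fixed sign, the ratio $c=z_2/z_1$ equals $x_1^TA^{-1}x_2$, $x_1^TA^{-1}x_1$ or $x_1^*A^{-1}y_1$, respectively. The matrix $\Gamma(0)=-B^*\mathcal A^{-1}B$ lies in $S_-$. In row 7 it is the map $e\mapsto-\bar c\bar e$ of $\C=\R^2$. In the other rows it has zero diagonal, and its off-diagonal entry is $c$ times a constant of modulus $1$. So, under a fixed identification $S_-\cong\F$, we have $\Gamma(0)=c$ and $\det\Gamma(0)=-|c|^2$. Hence $P_0(0)=\varepsilon\bar z_1z_2$ and $q(0)=-\varepsilon|z_2|^2$.

Let $\nu$ be odd. In normal form, $\mathcal A$ has eigenvalues $\pm s_l$ and a one-dimensional kernel spanned by the last basis vector $e$ of $E$. Then $P(0)=\pm bb^*$, with a sign depending only on $\nu$, where $b=(\prod s_l)B^*e$. Expanding the Pfaffian or the determinant shows that $b$ is $\pm\bar z$ in row 5 and $\pm z$ in row 9.
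\end{proof}

The map in Lemma~\ref{hopf} is the Hopf map $\F^2\to\R\oplus\F$. It is onto, and its fibres are the orbits of $\Un(\F)$. Let $\Psi$ be obtained from $\Phi$ by replacing the constant terms with $z$. By Lemmas~\ref{fix} and~\ref{hopf}, $\Psi$ is onto, and two vectors with the same image differ by some $g\in\HH$.

If $z\ne0$, then $\chi(g)=1$. If $z=0$, then $h(0)=0$ by \eqref{hh}, so the $\tau$-invariant space $\Ker\mathcal A\cap\Ker B^*$ is nonzero. It contains an $\F$-line of $E$ or $E'$. The unitary group of this line fixes the vector and is mapped by $\chi$ onto $\Un(\F)$, so $g$ can be chosen in $\Ker\chi$. Thus $\Psi$ is a factorization map for $\Ker\chi$. It is equivariant, because (N1)--(N4) act separately on the coefficient of each power of $t$.

\subsection{Row 8 and the remaining cases of row 9}

After exchanging $E$ and $E'$ if necessary, we have $n'=n+f'$. Then $\SU(E')$ acts on $\Hom(E,E')\oplus f'E'$ as in row 2. This subgroup is normalized by $\mathcal N$, since (N4) does not occur. By \S\,\ref{r12}, the quotient of the whole space by $\SU(E')$ is $S_0(E\oplus\F^{f'})\oplus\F\oplus fE$. A pair $(g,g')$ multiplies the coordinate in $\F$ by $\det g'/\det g=1$.

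The quotient group is $\SU(E)$ in row 8 and $\Un(E)$ in row 9. Up to a trivial summand, it acts on $S_0(E)\oplus(f+f')E$. This is row 4 or row 3, and the composition of the two equivariant factorization maps is the required map.

Theorem~\ref{fact} is proved.

\end{document}
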